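\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title[Expansiveness and one-dimensional center]
{A short proof of the Sambarino--Vieitez theorem on expansive partially hyperbolic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sambarino and Vieitez gave five conditions, each of which forces an expansive, dynamically coherent, partially hyperbolic diffeomorphism with one-dimensional center to be topologically Anosov. We derive their theorem from one elementary inequality for the lengths of center arcs.
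\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

How much hyperbolicity can be recovered from expansiveness? On surfaces the answer was found by Lewowicz \cite{L} and Hiraide \cite{H1}. Sambarino and Vieitez \cite{SV} studied the question in any dimension, for diffeomorphisms that are already hyperbolic in all directions but one. The purpose of this note is to simplify the proof of their theorem. We begin with the definitions.

Let $M$ be a closed connected Riemannian manifold, with distance $d$. A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is a $Df$-invariant splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ into nonzero bundles such that, for a suitable metric and some $\lambda\in(0,1)$,
$$\|Df v^{ss}\|<\lambda\min\{1,\|Df v^c\|\},\qquad \|Df v^{uu}\|>\lambda^{-1}\max\{1,\|Df v^c\|\}$$
for all unit vectors $v^*\in E^*$ based at the same point. The strong bundles are tangent to invariant foliations $\cW^{ss}$ and $\cW^{uu}$. One calls $f$ \emph{dynamically coherent} if $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$ are also tangent to invariant foliations $\cW^{cs}$ and $\cW^{cu}$. These intersect along the center foliation $\cW^c$.

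The map $f$ is \emph{expansive}, with constant $\alpha>0$, if any two distinct points satisfy $d(f^nx,f^ny)>\alpha$ for some $n\in\Z$. It has the \emph{pseudo orbit tracing property} (POTP) if for each $\varepsilon>0$ there is $\delta>0$ such that, whenever $d(fx_n,x_{n+1})<\delta$ for all $n\in\Z$, some point $z$ satisfies $d(f^nz,x_n)<\varepsilon$ for all $n\in\Z$.

The stable set $\cW^s(x)$ consists of the points $y$ with $d(f^nx,f^ny)\to0$ as $n\to+\infty$, and the unstable set $\cW^u(x)$ is the stable set for $f^{-1}$. The (topological) \emph{stable index} of a periodic point is the dimension of its stable set. Following \cite{SV}, we call $f$ \emph{topologically Anosov} if its stable and unstable sets are the leaves of two nontrivial, topologically transverse foliations of complementary dimensions.

\begin{theorem}[Sambarino--Vieitez]\label{t.main}
An expansive, dynamically coherent, partially hyperbolic diffeomorphism $f:M\to M$ with $\dim E^c=1$ is topologically Anosov in each of the following cases:
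\begin{enumerate}
\item every point is nonwandering;
\item all periodic points have the same stable index;
\item one of the bundles $E^{uu}$, $E^{ss}$ is one-dimensional;
\item $M$ has dimension at most four;
\item $f$ has the POTP.
\end{enumerate}
\end{theorem}

A diffeomorphism is \emph{quasi-Anosov} if every nonzero tangent vector has an unbounded $Df$-orbit. As in \cite{SV}, the work of Ma\~n\'e \cite{M1} gives the following consequence.

\begin{corollary}\label{c.qa}
A quasi-Anosov, dynamically coherent, partially hyperbolic diffeomorphism with $\dim E^c=1$ is Anosov in each of the cases \textup{(1)--(5)}.
\end{corollary}

We keep the plan of \cite{SV}, which is to show that a repeller $\cR$, where the center contracts, cannot coexist with an attractor $\cA$, where it expands. The simplification comes from Proposition \ref{p.length}, a uniform length estimate that replaces the five lemmas of \cite[Section 3]{SV}. With it, the fact that every center-stable leaf meets $\cA\cup\cR$ follows by looking at the midpoints of long arcs. The shadowing lemma on $\cA\cup\cR$, the spectral decomposition, and the search in \cite[Lemma 2.11]{SV} for points asymptotic to $\cA\cup\cR$ are no longer needed. Apart from basic properties of the invariant foliations, the proof of Theorem \ref{t.main} quotes only the fixed point theorems of Brouwer and Banach, and Brown's theorem \cite{B} that an increasing union of a sequence of open $m$-cells is homeomorphic to $\R^m$.

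Several other ideas are borrowed. The estimate starts from the principle that an arc which is small at two times is small in between. This goes back to Ma\~n\'e \cite{M2} and Kato \cite{K}; see also \cite[Lemma 12]{dCP}. Arcs are cut into pieces and counted in a related way in \cite[Lemmas 3.4 and 3.5]{SV}. In case (3) we follow \cite{SV} and \cite{dMM} in adapting Hiraide's proof \cite{H2} of a theorem of Newhouse \cite{N}, although we lift only rays and so have no independence of the path to check. Case (2) uses the classical closing argument, and case (5) uses the pseudo orbits of \cite[Lemma 2.13]{SV}.

Expansiveness enters only once, to say that every nontrivial center arc has an iterate longer than $\alpha$. Hence the theorem remains true for diffeomorphisms that are merely continuum-wise expansive in the sense of \cite{K}. It is conjectured in \cite{SV} that none of the conditions (1)--(5) is needed. We do not settle this conjecture.

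\section{Proof of Theorem \ref{t.main} and Corollary \ref{c.qa}}\label{s.proofmain}

From now on $f$ is expansive, partially hyperbolic and dynamically coherent, with $\dim E^c=1$. A \emph{center arc} $I$ is a $C^1$ path $[0,1]\to M$ running at constant speed along a center leaf, and $|I|$ is its length. It may be trivial (a point), or wind around a closed leaf. Subarcs and images of arcs are understood to be reparametrized. An arc is determined by its initial velocity in $E^c$. Thus the arcs of length at most a given constant form a compact space, on which each function $I\mapsto|f^nI|$ is continuous.

Everything rests on the following estimate, whose proof is in Section \ref{s.proofprop}.

\begin{proposition}\label{p.length}
There is a sequence $c_k\to0$ such that every center arc $I$ satisfies
$$|f^kI|\le c_{\min\{k,n-k\}}\,\bigl(1+|I|+|f^nI|\bigr)\qquad\text{for all }0\le k\le n.$$
\end{proposition}

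Call a center arc $I$ \emph{stable} if $|f^nI|\to0$, and \emph{unstable} if $|f^{-n}I|\to0$, as $n\to+\infty$.

\begin{lemma}\label{l.arcs}
Let $I$ be a center arc.
\begin{enumerate}
\item[(a)] If $I$ is stable, then $|f^kI|\le c_k(1+|I|)$ for all $k\ge0$. If it is not, then $|f^nI|\to\infty$ as $n\to+\infty$.
\item[(b)] If $I$ is both stable and unstable, then it is trivial.
\item[(c)] If $n_j\to+\infty$ and subarcs $J_j\subset f^{n_j}I$ converge to an arc $J$, then $J$ is unstable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\ell=\liminf_{n\to+\infty}|f^nI|$ is finite. Proposition \ref{p.length} gives $|f^kI|\le c_k(1+|I|+\ell)$, so $I$ is stable and $\ell=0$. This proves (a). For (b), apply (a) to $f^{-k}I$ to get $|I|\le c_k(1+|f^{-k}I|)\to0$. For (c), apply the proposition to $f^{-n_j}J_j\subset I$ to get $|f^{-k}J_j|\le c_k(1+|I|+|J_j|)$ when $n_j\ge2k$, and let $j\to\infty$.
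\end{proof}

Define
\begin{align*}
\cR&=\{x\in M:\text{ every arc in }\cW^c(x)\text{ is stable}\},\\
\cA&=\{x\in M:\text{ every arc in }\cW^c(x)\text{ is unstable}\}.
\end{align*}
These sets are invariant, and they are exchanged when $f$ is replaced by $f^{-1}$. Each statement about one of them therefore has a counterpart for the other. They are disjoint by (b), and closed because the inequality in (a) passes to limits of arcs.

We recall the local product structure. The foliations $\cW^{ss}$ and $\cW^c$ subfoliate $\cW^{cs}$, while $\cW^{uu}$ and $\cW^c$ subfoliate $\cW^{cu}$ (see \cite{BW}). Write $\cW^*_r(x)$ for the closed ball of radius $r$ about $x$ in its leaf, and fix a small $r\in(0,1)$. By transversality, for any $x,y\in M$ there is at most one pair $x',y'$ with
$$x'\in\cW^{uu}_r(x),\qquad y'\in\cW^c_r(x'),\qquad y\in\cW^{ss}_r(y').$$
We call $(x,x',y',y)$ the \emph{route} from $x$ to $y$. It has a $uu$-leg, a center leg and an $ss$-leg, whose lengths are the distances in the corresponding leaves. The route exists when $x$ and $y$ are close, and these lengths tend to zero uniformly with $d(x,y)$. Fix $\beta\in(0,r)$ such that, if $d(x,y)\le\beta$, the route exists and its legs, as well as their images under $f^{\pm1}$, have length at most $r/2$.

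\begin{lemma}\label{l.route}
If $d(f^nx,f^ny)\le\beta$ for all $n\ge0$, the route from $x$ to $y$ has trivial $uu$-leg and stable center leg. If the inequality holds for all $n\le0$, the route has trivial $ss$-leg and unstable center leg.
\end{lemma}

\begin{proof}
In the first case, uniqueness and induction show that $f^n$ carries the route from $x$ to $y$ to the route from $f^nx$ to $f^ny$ for all $n\ge0$. The legs thus have bounded forward iterates. So the $uu$-leg is trivial, and the center leg is stable by Lemma \ref{l.arcs}(a). The second case is symmetric.
\end{proof}

\begin{lemma}\label{l.rep}
Let $x\in\cR$.
\begin{enumerate}
\item[(a)] The leaf $\cW^{cs}(x)$ is contained in $\cR$.
\item[(b)] If $K$ is a compact subset of this leaf, the leafwise diameter of $f^nK$ tends to $0$ as $n\to+\infty$.
\item[(c)] $\cW^s(x)=\cW^{cs}(x)$ and $\cW^u(x)=\cW^{uu}(x)$.
\end{enumerate}
\end{lemma}

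\begin{proof}
(a) Since $\cR$ is a union of center leaves, it is enough to show that it is a union of strong stable leaves. Suppose that $y\in\cW^{ss}(x)\setminus\cR$. Some center arc $I$ starting at $y$ is not stable, so $|f^nI|\to\infty$. The initial subarcs of length one of the arcs $f^nI$ accumulate on an arc of length one, which is unstable by Lemma \ref{l.arcs}(c). It is also stable, as it starts in $\omega(y)=\omega(x)\subset\cR$. This contradicts Lemma \ref{l.arcs}(b).

(b) Every point near $x$ in $\cW^{cs}(x)$ is reached from $x$ by a center leg followed by an $ss$-leg. By Lemma \ref{l.arcs}(a), their images under $f^n$ have total length at most $2c_n+\lambda^n$. So the assertion holds for a neighborhood of $x$ in the leaf and, by (a), for a neighborhood of any other point of the leaf. Now cover $K$ by a connected finite union of such neighborhoods.

(c) We have $\cW^{cs}(x)\subset\cW^s(x)$ by (b), and Lemma \ref{l.route}, applied to large iterates, gives the opposite inclusion. Let $y\in\cW^u(x)$. For large $n$, the route from $f^{-n}y$ to $f^{-n}x$ has trivial $ss$-leg and unstable center leg. The center leg then ends at $f^{-n}x\in\cR$, so it is trivial too, and $y\in\cW^{uu}(x)$. The inclusion $\cW^{uu}(x)\subset\cW^u(x)$ always holds.
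\end{proof}

By symmetry, $\cA$ is a union of center-unstable leaves. Also, by (a), the $uu$-leg of any route ending in $\cR$ already ends in $\cR$. Hence there is an open set $U$ with
\begin{equation}\label{e.U}
\cR\subset U\subset\bigcup_{x\in\cR}\cW^{uu}_r(x).
\end{equation}

\begin{lemma}\label{l.cover}
Every center-stable leaf that is not contained in $\cR$ meets $\cA$.
\end{lemma}

\begin{proof}
Such a leaf $F$ contains a center arc $I$ with $|f^nI|\to\infty$. Choose $n_j\to+\infty$ so that the midpoints of $f^{n_j}I$ converge to a point $z$. Every arc in $\cW^c(z)$ is a limit of subarcs of $f^{n_j}I$, so $z\in\cA$ by Lemma \ref{l.arcs}(c). For large $j$ the leaf $f^{n_j}F$ passes near $z$, and therefore meets $\cW^{uu}(z)\subset\cA$. Since $\cA$ is invariant, $F$ meets $\cA$.
\end{proof}

\begin{corollary}\label{c.anosov}
If $\cA$ or $\cR$ is open, in particular if one of them is empty, then $f$ is topologically Anosov.
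\end{corollary}

\begin{proof}
The two sets are closed and disjoint and $M$ is connected, so one of them is empty. By symmetry we may suppose it is $\cA$. Then $\cR=M$ by Lemma \ref{l.cover}. By Lemma \ref{l.rep}(c), the stable and unstable sets are the leaves of $\cW^{cs}$ and $\cW^{uu}$.
\end{proof}

The next proposition is our version of Hiraide's argument.

\begin{proposition}\label{p.codim}
If $\dim E^{uu}=1$, then $\cR$ is open.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{e.U}, some strong unstable leaf meets both $\cR$ and its complement. It contains a nontrivial segment that meets $\cR$ exactly at one endpoint $x_0$. Let $L=\cW^{cs}(x_0)\subset\cR$, with its leaf topology. We shall push $L$ along $\cW^{uu}$ onto a leaf that contradicts Lemma \ref{l.cover}.

By Lemma \ref{l.rep}(b), each compact subset of $L$ is sent into a plaque by some iterate of $f$, and so lies in a relatively compact open cell of $L$. By Brown's theorem we may identify $L$ with $\R^m$, and $x_0$ with $0$. Orient $E^{uu}$ along $L$ so that at $0$ it points into the segment above. For $x\in L$ and $t\in\R$, let $\Phi(x,t)$ be the point at signed distance $t$ from $x$ along $\cW^{uu}(x)$, and put
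$$g(x)=\inf\{t>0:\Phi(x,t)\in\cR\}\in[0,\infty].$$
By construction $g(0)>0$.

\vskip 5pt
\noindent\textit{Claim 1: $g(x)\to0$ as $x\to\infty$ in $L$.}

Otherwise there are $\tau>0$ and $x_j\to\infty$ in $L$ with $g(x_j)\ge\tau$. Pass to a subsequence along which the points $x_j$ converge in $M$ and the chosen orientations of $E^{uu}$ converge too. Plaques are relatively compact in their leaves, so we may assume that the $x_j$ lie in distinct center-stable plaques of one product box for $\cW^{cs}$ and $\cW^{uu}$. Take two large indices $i,j$, with the plaque of $x_j$ above that of $x_i$. The plaque of $x_j$ lies in $\cR$ and contains $\Phi(x_i,t)$ for some $t\in(0,\tau)$. This contradicts $g(x_i)\ge\tau$.

\vskip 5pt
\noindent\textit{Claim 2: There is a function $h:L\to\R$ with $0<h\le g$ such that $H(x)=\Phi(x,h(x))$ is a local homeomorphism from $L$ into a center-stable leaf $F$.}

By transversality, $\Phi$ is a local homeomorphism and pulls $\cW^{cs}$ back to a foliation $\cF$ of $L\times\R$ whose plaques are graphs over open subsets of $L$. One of its leaves is $L\times\{0\}$. We lift paths starting at $0\in L$ to leaves of $\cF$, plaque by plaque, with the usual properties of holonomy. Namely, a lift is determined by its initial height, and it can be continued as long as its height stays bounded. Moreover, if a compact path lifts, then nearby paths lift from nearby heights, and the final plaque is a continuous function of the initial height alone.

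Suppose that a path lifts to one from $(0,t)$ to $(x,t')$, where $0<t<g(0)$. Lifts do not cross, so those with initial heights in $[0,t]$ exist along the whole path, and their endpoints fill $\{x\}\times[0,t']$. Since $\cR$ is a union of center-stable leaves and $\Phi(\{0\}\times(0,t])$ avoids it, so does $\Phi(\{x\}\times(0,t'])$. Hence
\begin{equation}\label{e.height}
0<t'\le g(x).
\end{equation}
By Claim 1, $g\le1$ outside some closed ball $B\subset\R^m$ centered at $0$. The radii of $B$ form a compact family of paths that lift at height zero, so they all lift from $(0,t)$ for one small $t\in(0,g(0))$. Outside $B$, \eqref{e.height} keeps the heights in $(0,1]$. Therefore every ray from $0$ lifts in its entirety from $(0,t)$. These lifts form the graph of a function $h$ with $0<h\le g$. Nearby segments $[0,x]$ have lifts ending in the same plaque, so this graph is locally a plaque of $\cF$. The claim follows.

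\vskip 5pt
As $H(0)\notin\cR$, the leaf $F$ is disjoint from $\cR$, and each of its compact subsets is at positive distance from $\cR$. On the other hand, $d(H(x),\cR)\le g(x)\to0$ as $x\to\infty$. Thus the local homeomorphism $H:L\to F$ is proper, and hence onto. So every point of $F$ is on a strong unstable leaf that meets $\cR$. Such a point is not in $\cA$, which is a union of strong unstable leaves disjoint from $\cR$. This contradicts Lemma \ref{l.cover}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t.main}}]
In each case we check the hypothesis of Corollary \ref{c.anosov}.

\vskip 3pt
\noindent\textbullet\; \emph{Case} (1). By \eqref{e.U}, the set $f^{-n}U$ lies within distance $\lambda^n$ of $\cR$ for all $n\ge0$. Every point of $U\setminus\cR$ is therefore wandering. Hence $\cR=U$ is open.

\vskip 3pt
\noindent\textbullet\; \emph{Case} (2). Suppose that $\cR\ne\emptyset$. Take a forward recurrent point $x\in\cR$ and a closed disc $D\subset\cW^{cs}(x)$ with $x$ in its interior. Projection along local strong unstable leaves is a continuous map $\pi:V\to D$, defined on a neighborhood $V$ of $x$ in $M$. By recurrence and Lemma \ref{l.rep}(b), $f^nD\subset V$ for some $n\ge1$. Brouwer's theorem gives a fixed point $y\in D\subset\cR$ of $\pi\circ f^n$. Then $f^{-n}$ is a contraction of the complete leaf $\cW^{uu}(y)$ into itself, and $p=\lim_{j\to\infty}f^{-jn}y$ is a periodic point in $\cR$.

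In the same way, if $\cA\neq\emptyset$, it contains a periodic point $q$. Lemma \ref{l.rep}(c) and its counterpart for $\cA$ give $\cW^s(p)=\cW^{cs}(p)$ and $\cW^s(q)=\cW^{ss}(q)$. These have different dimensions, so one of $\cA$, $\cR$ is empty.

\vskip 3pt
\noindent\textbullet\; \emph{Cases} (3) \emph{and} (4). In case (3), apply Proposition \ref{p.codim} to $f$ or to $f^{-1}$. Condition (4) implies (3), since it gives $\dim E^{ss}+\dim E^{uu}\le3$.

\vskip 3pt
\noindent\textbullet\; \emph{Case} (5). If a center arc $[x,y]$ is short enough, its length is less than $\beta/2$ and the pseudo orbit $\dots,f^{-2}x,f^{-1}x,y,fy,\dots$, with $y$ at time $0$, is $\beta/2$-traced by a point $z$. By Lemma \ref{l.route}, the route from $x$ to $z$ is a $uu$-leg followed by an unstable arc $[x',z]$, and the route from $z$ to $y$ is a stable arc $[z,y']$ followed by an $ss$-leg. Then $(x,x',y',y)$ is a route from $x$ to $y$, and uniqueness gives $x'=x$ and $y'=y$. The arcs $[x,z]$ and $[z,y]$ cannot overlap, by Lemma \ref{l.arcs}(b), so $z\in[x,y]$.

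Exchanging $x$ and $y$, we also find $w\in[x,y]$ with $[x,w]$ stable and $[w,y]$ unstable. Since $[x,z]$ and $[x,w]$ cannot overlap, $z=x$ or $w=x$. Thus every short center arc is stable or unstable. Overlapping short arcs have the same type, so each center leaf lies in $\cR$ or in $\cA$. Hence $\cR=M\setminus\cA$ is open.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{c.qa}}]
By \cite{M1}, a quasi-Anosov diffeomorphism is expansive, and it is Anosov if the stable manifolds of its periodic points all have the same dimension. This last condition holds by Theorem \ref{t.main}.
\end{proof}

\section{Proof of Proposition \ref{p.length}}\label{s.proofprop}

For $m\ge0$, consider the center arcs $J$ with $|f^iJ|\le\alpha$ for all $|i|\le m$, where $\alpha$ is the expansivity constant. Let $\eta_m$ be the greatest length of such an arc. These families of arcs are compact and decrease with $m$, and by expansiveness only trivial arcs belong to all of them. Hence $\eta_m\to0$. Fix $N$ with $\eta_N<\alpha$, and then $\delta\in(0,1)$ such that $|J|\le\delta$ implies $|f^iJ|<\alpha$ for $|i|\le N$.

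Let $0\le k\le n$, and consider first an arc $J$ with $|J|+|f^nJ|\le\delta$. We claim that $\max_{0\le i\le n}|f^iJ|<\alpha$. If not, shorten $J$ until this maximum equals $\alpha$, and let $i$ be an index where it is attained. The choice of $\delta$ forces $N<i<n-N$. But then $\alpha=|f^iJ|\le\eta_N$, a contradiction. The claim and the definition of $\eta_m$ give
$$|f^kJ|\le\eta_{\min\{k,n-k\}}.$$

The quantity $|J|+|f^nJ|$ is continuous and additive under subdivision. An arbitrary center arc $I$ can therefore be cut into at most $1+(|I|+|f^nI|)/\delta$ arcs $J$ as above. Adding up their estimates proves the proposition, with $c_m=\eta_m/\delta$. \qed

\end{document}
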